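# Rique layouts and one-sided Hamiltonian paths: two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekos, Felsner, Kindermann, Kobourov, Kratochvíl and Rutter proved that a graph has rique-number 1 if and only if it is planar strongly 1-sided subhamiltonian. We give a short direct proof, in which the plane drawing is obtained by drawing one semicircle per edge and applying $z\mapsto z^2$. We also reprove their $O(n^4)$ recognition theorem for strongly 1-sided Hamiltonian graphs, replacing dynamic programming on SPQR-trees by a search in one arbitrary embedding.

## 1. Introduction

Graphs are finite and simple. A *rique* is a list that allows insertion at its head and removal at its head or tail. Its items are always sorted by age, so an item can be removed exactly when it is the newest or the oldest one present.

Given an order of the vertices of $G$, visit them in turn, inserting each edge at its earlier end and removing it at its later end. The order is a *rique order* if the operations at each vertex can be arranged so that a single rique can perform them. The graph has *rique-number 1* if it has a rique order.

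A Hamiltonian path $v_1\dots v_n$ of a plane graph is *strongly 1-sided* if all non-path edges $v_iv_j$ with $1<i<j$ leave $v_i$ on the same side of the path. After a reflection, this is the left side. A graph is *planar strongly 1-sided Hamiltonian* if some plane drawing of it has such a path. Subgraphs of these graphs are *planar strongly 1-sided subhamiltonian*.

The main theorem of Bekos et al. [1] is the following characterization.

**Theorem 1.** *A graph has rique-number 1 if and only if it is planar strongly 1-sided subhamiltonian.*

The longest proof in [1] is that of its algorithmic companion.

**Theorem 2.** *One can test in $O(n^4)$ time whether a planar $n$-vertex graph is planar strongly 1-sided Hamiltonian.*

### Previous proofs

The only proofs of these theorems that I know are those in [1].

For Theorem 1, the authors first characterize rique orders by a forbidden pattern of three edges. They show that the pattern forces a crossing. For the converse, they order six classes of edges around each vertex and exclude crossings by cases on the types of the two edges.

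For Theorem 2, they guess the ends of the path, reduce to blocks, and run a dynamic program over an SPQR-tree. Each of the four node types has its own subcases.

Auer et al. [2] proved the analogue of Theorem 1 for deques, using drawings on a cylinder. The follow-up paper [3] uses the forbidden pattern and cylindric drawings, without reproving either theorem.

### What is new

The statements are those of [1], at full strength. The contribution is the proofs.

* **Theorem 1 (Section 2).** No forbidden pattern or rotation system is used. The drawing is given by a formula. It is plane for a single reason: no edge has an endpoint under the semicircle of an edge removed earlier. The converse reads the same picture backwards.
* **Theorem 2 (Section 3).** No decomposition tree is used, and the embedding is never changed. The new observation is Lemma 5: outside $O(n^2)$ exceptional states, the next vertex of the path can be read off *any* plane drawing, even one in which the path is not 1-sided.

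Semicircle drawings are standard for book embeddings [4], and cutting along a Hamiltonian path is the idea behind the cylindric drawings of [2]. Lemma 3 and the idea of extending the path greedily come from [1], where the greedy rule solves the fixed-embedding problem. Lemma 3 is reproved here and is needed only for Theorem 2.

Besides elementary plane topology, we use only that a planar embedding [5] and the cut vertices of a graph [6] can be computed in linear time.

## 2. Proof of Theorem 1

Name the vertices $1,\dots,n$. Write an edge as $ij$ with $i<j$; it *starts* at $i$, *ends* at $j$, and *passes over* the vertices strictly between them. Given the order in which the edges are inserted, the removals can be carried out if and only if:

> $(\ast)$ For each edge $e=ij$, the edges passing over $j$ are all older than $e$ or all newer than $e$.

Indeed, $(\ast)$ says that on arrival at $j$, no edge that must leave lies between two edges that must stay.

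We prove the theorem for each vertex order separately.

**Theorem 1′.** *The order $1,\dots,n$ is a rique order of $G$ if and only if the union of $G$ and the path $1,2,\dots,n$ has a plane drawing in which this path is strongly 1-sided.*

This implies Theorem 1, because a rique order restricts to a rique order of every subgraph.

*Proof.* An edge from $j$ to $j+1$ can always be inserted last at $j$ and removed first at $j+1$. So we may assume that $G$ contains no edge of the path.

**From a rique to a drawing.** For each edge $e=ij$ put

$$
I(e)=\begin{cases}[\,i,\ j\,]&\text{if $e$ is removed at the head,}\\ [-j,\ i\,]&\text{if $e$ is removed at the tail,}\end{cases}
$$

and draw the semicircle with diameter $I(e)$ in the upper half of the complex plane.

Suppose $f=kl$ is removed after $e=ij$. The endpoint $\pm l$ of $I(f)$ is not interior to $I(e)$, because $l\ge j$. Neither is the endpoint $k$: otherwise, when $e$ is removed, $f$ would lie between $e$ and the end of the rique through which $e$ leaves. Hence no two semicircles meet above the real axis.

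Now apply $z\mapsto z^2$. This maps the open upper half-plane homeomorphically onto $\mathbb C\setminus[0,\infty)$, and it sends both $j$ and $-j$ to $j^2$. Place vertex $j$ at $j^2$ and draw the path along the positive real axis. The result is a plane drawing. Each edge leaves its starting vertex upwards, since the derivative $2z$ is positive on the positive axis. So each edge starts on the left of the path.

**From a drawing to a rique.** View the drawing on the sphere and cut out a thin disc around the path. What remains is a disc in which the edges of $G$ are disjoint chords.

Walk once around its boundary: from vertex $n$ back along the right side of the path, around vertex $1$, forward along the left side, and finally around vertex $n$. Label a chord end at vertex $j$ by $-j$ if $1<j<n$ and it lies on the right side, and by $j$ otherwise. The labels never decrease along the walk. By 1-sidedness, an edge $ij$ starts at label $i$ and ends at label $\pm j$. Insert the edges in the order in which the walk meets their starts.

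To check $(\ast)$ for $e=ij$, let $S$ be the stretch of the walk between the two ends of $e$. Its labels lie in $[-j,j]$. An edge $f=kl$ passing over $j$ ends outside $S$, as $l>j$. Since $f$ does not cross $e$, it also starts outside $S$. But $-j<k<j$. So if $e$ ends at label $j$, every such $f$ starts before $S$ and is older than $e$. If $e$ ends at label $-j$, every such $f$ starts after $S$ and is newer than $e$. ∎

## 3. Proof of Theorem 2

Call a Hamiltonian path of $G$ a *solution* if its vertex order is a rique order. By Theorem 1′, we must decide whether $G$ has a solution. We build one vertex by vertex, so we first need a test that applies to prefixes.

### 3.1 Testing prefixes

In a vertex order, an *obstruction* is a triple of edges $aa',bb',cc'$ with

$$a<b<c<b'<\min(a',c').$$

**Lemma 3** (from [1]). *An order is a rique order if and only if it has no obstruction.*

*Proof.* In an obstruction, $bb'$ violates $(\ast)$. Conversely, suppose there is no obstruction. Call $ij$ *crossed* if some edge $kl$ has $i<k<j<l$. At each vertex, insert first the crossed edges by increasing end, and then the others by decreasing end.

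Let $f=kl$ pass over the end of $e=ij$. If $e$ is not crossed, then $k\le i$, and $f$ is older than $e$. If $e$ is crossed, then $k\ge i$ because there is no obstruction, and $f$ is newer than $e$. In both cases the insertion rule settles the tie $k=i$. Thus $(\ast)$ holds. ∎

Let $P$ be a path in $G$ with last vertex $u$. A *bypass* of $P$ is an edge from $P-u$ to a vertex outside $P$. We call $P$

* *blocked* if there are vertices $a,b,c$, in this order on $P-u$, such that $b$ is adjacent to $u$ and both $a$ and $c$ are ends of bypasses;
* *wide* if it has two vertex-disjoint bypasses, and *narrow* otherwise.

By Lemma 3, a Hamiltonian path is a solution if and only if none of its prefixes is blocked. The *state* of $P$ is the pair $(V(P),u)$. It determines the bypasses.

### 3.2 Narrow paths are interchangeable, and wide paths are forced

**Lemma 4.** *Let $P$ and $P'$ be narrow paths with the same state, and let $PQ$ be a proper extension of $P$. If $PQ$ is blocked, then so is $P'Q$.*

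*Proof.* Let $u$ be the last vertex of $P$, and let $a,b,c$ witness that $PQ$ is blocked. If $b$ were on $P-u$, then $P$ would have two disjoint bypasses: one from $b$ to the last vertex of $Q$, and one from $a$ to a vertex outside $PQ$. So $b$ and $c$ lie on $uQ$. Hence $a,b,c$ occur in the same order on $P'Q$ and witness that it is blocked. ∎

Now fix an **arbitrary** plane drawing of $G$. A *candidate* for a path $P$ is a neighbour of its last vertex that lies in $G-V(P)$ and is not a cut vertex of $G-V(P)$.

**Lemma 5.** *Let $P=v_1\dots v_i$ be a wide prefix of a solution $v_1\dots v_n$. Let $e$ and $f$ be disjoint bypasses of $P$, starting at $v_a$ and $v_b$ with $a<b$. Turn around $v_i$, beginning at the edge $v_iv_{i-1}$: counterclockwise if $f$ leaves $P$ on the left, and clockwise otherwise. Then $v_{i+1}$ is the first candidate met.*

*Proof.* The vertex $v_{i+1}$ is a candidate, because $v_{i+2}\dots v_n$ is a path. Let $v_p$ be any other candidate, and write $e=v_av_x$ and $f=v_bv_y$. We claim that

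$$i<x<y\le p.$$

First, $x,y\le p$. This is clear if $p=n$. If $p<n$, then, as $v_p$ is not a cut vertex of $G-V(P)$, there is an edge $v_qv_r$ with $i<q<p<r$. A bypass ending after $v_p$ would form an obstruction with $v_iv_p$ and $v_qv_r$. Second, $x\ne y$, and if $y<x\le p$, then $e,f,v_iv_p$ would form an obstruction. This proves the claim.

Consequently, the following three paths from $v_b$ to $v_i$ are internally disjoint:

$$
\begin{aligned}
T_1&=v_b\,v_{b+1}\dots v_i,\\
T_2&=v_b\,v_{b-1}\dots v_a\ v_x\,v_{x-1}\dots v_{i+1}\ v_i,\\
T_3&=v_b\ v_y\,v_{y+1}\dots v_p\ v_i.
\end{aligned}
$$

In the plane, three such paths have opposite cyclic orders at their two ends. If $f$ leaves $P$ on the left, then $T_1,T_2,T_3$ are in clockwise order at $v_b$. They are therefore in counterclockwise order at $v_i$, so $v_{i+1}$ is met before $v_p$. The other case is the mirror image. ∎

The rule in Lemma 5 refers only to $P$ and the fixed drawing, so it can be applied without knowing the solution.

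### 3.3 The algorithm

Assume $n\ge3$, as smaller graphs are trivial. If deleting some two vertices leaves more than three components, reject, since $G$ has no Hamiltonian path. This test takes $O(n^3)$ time. Otherwise call the following procedure on each one-vertex path, with one shared record of states. Reject if no call accepts.

> **Explore**$(P)$
>
> 1. If $P$ is blocked, return. Otherwise, if $P$ is Hamiltonian, halt and accept.
> 2. If $P$ is wide, choose two disjoint bypasses and apply the rule of Lemma 5. If it finds a candidate $w$, call Explore$(Pw)$.
> 3. If $P$ is narrow and its state is not yet recorded, record it. Then call Explore$(Pw)$ for every neighbour $w\notin V(P)$ of the last vertex of $P$.

**Correctness.** A path that passes step 1 has no blocked prefix, so an accepted path is a solution.

Conversely, suppose a solution exists but no call accepts. Among the paths on which Explore is called, let $P$ be a longest one that is a prefix of a solution $PQ$. Then $P$ is not blocked, so $Q$ is nonempty. Let $w$ be the first vertex of $Q$.

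If $P$ is wide, then Explore$(Pw)$ is called, by Lemma 5. If $P$ is narrow, its state was recorded by some path $P'$, possibly $P$ itself, and Explore$(P'w)$ is called. No prefix of $P'$ is blocked, and by Lemma 4 no longer prefix of $P'Q$ is blocked. So $P'Q$ is a solution. Both cases contradict the choice of $P$.

**Number of calls.** Let $P$ be narrow, with last vertex $u$. Its bypasses pairwise intersect and form a bipartite graph, so they all contain one vertex $z\ne u$. (If there are no bypasses, take any $z\ne u$.) Hence $V(P)\setminus\{u,z\}$ is a union of components of $G-\{u,z\}$, of which there are at most three. For each $u$ there are therefore at most $n\cdot2^3\cdot2=16n$ narrow states: choose $z$, the components, and whether $z\in V(P)$.

Thus step 3 makes at most $\sum_u16n\deg(u)=O(n^2)$ calls in total. Each of these calls, and each of the $n$ initial calls, begins an unbranched chain of at most $n$ calls made by step 2. So there are $O(n^3)$ calls.

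**Cost of a call.** Since $G$ has $O(n)$ edges, each call takes $O(n)$ time, excluding its recursive calls:

* To test whether $P$ is blocked, look for a neighbour of $u$ strictly between the first and last vertices of $P$ at which bypasses start.
* To find two disjoint bypasses, take any bypass $e$ and look for one disjoint from it. Failing that, look for one further bypass at each end of $e$. These two are disjoint by bipartiteness, and if they do not exist, $P$ is narrow.
* The candidates are found by one cut-vertex computation.
* States are bit strings of length $O(n)$ and are recorded in a binary trie.

The total time is $O(n^4)$. ∎
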